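\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}^{(1,\infty)}}
\newcommand{\NN}{\mathcal{N}}

\title{Measurable Operators and Norming Sets of Dixmier Traces
from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Lord, Sedaev and Sukochev
on Connes-Dixmier traces, for general Marcinkiewicz spaces and for arbitrary
semifinite von Neumann algebras. For the ideal $\LL$ the theorem states:
(i) all Connes-Dixmier traces agree on a positive operator exactly when the
logarithmic means of its singular values converge; (ii) the Dixmier traces
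compute the norm of $\LL/\LL_0$, and the Connes-Dixmier traces compute it up
to a constant factor. Both statements about Connes-Dixmier traces are read
off from one elementary inequality with a parameter $\lambda>0$. The first is
the vanishing of a derivative at $\lambda=1$, and the second is the case
$\lambda=e$. No Tauberian theorem is quoted.
\end{abstract}

\section*{Introduction}

The non-normal traces of Dixmier \cite{Dix} are obtained by applying a
dilation invariant state to the logarithmic means of singular values. Connes
\cite[IV.2]{CN} used states that factor through a Ces\`aro mean, and called an
operator measurable when all the resulting traces agree on it. Lord, Sedaev
and Sukochev \cite{LSS} proved that a positive operator is measurable exactly
when its logarithmic means converge, and that these traces determine the
quotient norm up to equivalence. Their general result is
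\cite[Theorem 5.12]{LSS}, and its operator form is
\cite[Theorems 6.4 and 6.6]{LSS}.

The proof in \cite{LSS} consists of three separate arguments. Measurability is
obtained by estimating the derivative of the mean and quoting Hardy's
one-sided Tauberian theorem \cite[Section 6.8]{Hardy}. The norm estimate for
Connes-Dixmier traces comes from a second differential inequality. The norm
formula for Dixmier traces uses Sucheston's theorem and a comparison of
discrete and continuous Banach limits. Later accounts are \cite{CS} and
\cite[Chapter 9]{LSZ}, and the proofs known to us of the measurability
statement all pass through Hardy's theorem. Direct arguments exist for larger
families of traces, namely for all Dixmier traces \cite[Section 3]{SUZ} and
for all extended limits on the weak trace class \cite{Ponge}. They do not give
the statement for Connes-Dixmier traces.

For a positive $r\in\LL$ our argument runs as follows. Put
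$g(t)=t^{-1}\int_0^{e^t-1}\mu_s(r)\,ds$ and $Cg(t)=t^{-1}\int_0^tg$. The
least and greatest values of the Connes-Dixmier traces at $r$ are
$a=\liminf Cg$ and $b=\limsup Cg$. As $tg(t)$ is non-decreasing,
\[
 g(t)\log\lambda\ \le\ \int_1^\lambda g(st)\,ds
 \ =\ \lambda\,Cg(\lambda t)-Cg(t)\qquad\text{for every }\lambda>0 .
\]
So each cluster value $c$ of $g$ satisfies $c\log\lambda\le\lambda b-a$. The
choice $\lambda=e$ gives $c\le eb$, which is the norm estimate. If $a=b$, the
two sides touch at $\lambda=1$. Their slopes then agree, so $c=b$, and $g$
converges.

The inequality itself is classical. Bounding a monotone function by its
integral over an adjacent interval is the device behind Hardy's theorem and
the monotone density theorem \cite[Theorem 1.7.2]{BGT}. In the theory of entire
functions it compares the counting function $n$ with its logarithmic integral
$N$, the case $\lambda=e$ being $n(t)\le N(et)$. See \cite{Levin}, and
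\cite{Br} for sharp two-sided forms. What we contribute is its use here.
Applied to the partial sums themselves, it has no error term and holds on both
sides of $\lambda=1$. It therefore replaces the derivative estimate, the
Tauberian theorem with its separate upper and lower bounds, and the second
argument for the norm. The formula for Dixmier traces needs one more step, an
average over $[t,t+\sqrt t]$. Averages over long intervals also underlie
\cite[Theorem 2.8]{LSS} and \cite[Section 3]{SUZ}.

\medskip
Section 1 fixes notation and records two elementary facts about states.

Section 2 states and proves the theorem for Marcinkiewicz function spaces
(Theorem 2.2). All of the analysis is in Lemma 2.3.

Section 3, which is not used elsewhere, recovers the variants of the theorem
given in \cite{LSS}.

Section 4 translates the result to operators (Theorem 4.1).

\section{Preliminaries}

\subsection{States and Banach Limits}

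Functions in this subsection are real, and limits are taken at $+\infty$. We
write $SC_b^*$ for the set of positive linear functionals $\gamma$ on
$C_b([0,\infty))$ with $\gamma(1)=1$ that vanish on $C_0([0,\infty))$. Such a
functional ignores bounded intervals, so it can also be applied to bounded
continuous functions on $(0,\infty)$. We have
\[
 \min_{\gamma\in SC_b^*}\gamma(f)=\liminf f,\qquad
 \max_{\gamma\in SC_b^*}\gamma(f)=\limsup f. \tag{1.1}
\]
Indeed, $(f-\limsup f)_+$ tends to $0$, so $\gamma(f)\le\limsup f$. For
equality, choose $t_n\to\infty$ with $f(t_n)\to\limsup f$, and let $\gamma(h)$
be the limit of $h(t_n)$ along a free ultrafilter. For the minimum, use $-f$.

A \textbf{Banach limit} is a positive linear functional $L$ on
$C_b([0,\infty))$ with $L(1)=1$ and $L(f(\cdot+d))=L(f)$ for all $d\ge0$. The
set $BL(\RR_+)$ of Banach limits lies in $SC_b^*$, because
$|L(f)|\le\sup_{t\ge d}|f(t)|$. The \textbf{Ces\`aro mean} of $f$ is
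$Cf(t)=t^{-1}\int_0^tf(s)\,ds$.

\begin{lemma}
Let $I(t)\subset[0,\infty)$, $t>0$, be intervals with continuously varying
endpoints and lengths $0<|I(t)|\to\infty$. For every $\gamma\in SC_b^*$,
\[
 L(f):=\gamma\Big(t\mapsto\frac1{|I(t)|}\int_{I(t)}f(s)\,ds\Big)
\]
is a Banach limit. In particular, $\gamma\circ C\in BL(\RR_+)$.
\end{lemma}

\begin{proof}
Clearly $L$ is linear and positive, and $L(1)=1$. Translating $f$ by $d$
changes its average over $I(t)$ by at most $2d\|f\|_\infty/|I(t)|$, which
tends to $0$.
\end{proof}

\subsection{Functionals on Marcinkiewicz Spaces}

Throughout, $\psi:[0,\infty)\to[0,\infty)$ is concave and unbounded with
$\psi(0+)=0$. For a measurable function $x$ on $[0,\infty)$ with decreasing
rearrangement $x^*$, put
\[
 \phi(x)(t)=\frac1{\psi(t)}\int_0^tx^*(s)\,ds,\qquad t>0.
\]
The \textbf{Marcinkiewicz space} $M(\psi)$ consists of those $x$ for which
$\|x\|_{M(\psi)}:=\sup\phi(x)$ is finite. Its positive cone is $M_+(\psi)$,
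and $M_1(\psi)$ is the closure of $M(\psi)\cap L^1$. The \textbf{Riesz
semi-norm} is $\rho_1(x):=\limsup\phi(x)$. It equals the distance from $x$ to
$M_1(\psi)$ \cite[Proposition 2.1]{DPSSS}.

Fix an increasing homeomorphism $\kappa$ of $[0,\infty)$. Write
$k=\kappa^{-1}$, $\phi_\kappa(x)=\phi(x)\circ\kappa$ and
$M_kf(t)=k(t)^{-1}\int_0^tf\,dk$.

\begin{dfn}[\cite{LSS}]
For $x\in M_+(\psi)$, $L\in BL(\RR_+)$ and $\gamma\in SC_b^*$, set
\[
 f_{L,\kappa}(x)=L(\phi_\kappa(x)),\qquad
 \tau_{\gamma,k}(x)=\gamma(M_k\phi(x)).
\]
The $\tau_{\gamma,k}$ are the \textbf{Connes-Dixmier functionals}.
\end{dfn}

A change of variable gives $M_k\phi(x)=(C\phi_\kappa(x))\circ k$, and
composition with $k$ permutes $SC_b^*$. Hence
\[
 \{\tau_{\gamma,k}(x)\mid\gamma\in SC_b^*\}
 =\{\gamma(C\phi_\kappa(x))\mid\gamma\in SC_b^*\}. \tag{1.2}
\]

\section{Measurability and the Riesz Semi-norm}

\subsection{Definitions and Results}

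\begin{dfn}
Let $p>0$. We say $\kappa$ has \textbf{dominated growth of exponent $p$} with
respect to $\psi$ if $t^{-p}\psi(\kappa(t))$ is non-increasing for large $t$.
We put $c_p=e^{-1}\int_1^es^{-p}\,ds$, so that $0<c_p<1$ and $c_1=e^{-1}$.
\end{dfn}

The hypothesis $\kappa\in\mathrm{D}(\psi)$ of \cite{LSS} is that
$(\log\psi\circ\kappa)'(t)<p/t$ for some $p$ and all $t>0$. It implies
dominated growth of exponent $p$. The following theorem therefore contains
\cite[Theorem 5.12]{LSS}.

\begin{thm}
Let $\kappa$ have dominated growth of exponent $p$ with respect to $\psi$, and
let $x\in M_+(\psi)$.
\begin{itemize}
\item[\rm A.] We have
\[
 c_p\,\rho_1(x)\le\max_{\gamma\in SC_b^*}\tau_{\gamma,k}(x)
 \le\max_{L\in BL(\RR_+)}f_{L,\kappa}(x)=\rho_1(x).
\]
\item[\rm B.] These four conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $C\phi_\kappa(x)$ converges at infinity;
\item[\rm(ii)] $\tau_{\gamma,k}(x)$ is the same for all $\gamma\in SC_b^*$;
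\item[\rm(iii)] $f_{L,\kappa}(x)$ is the same for all $L\in BL(\RR_+)$;
\item[\rm(iv)] $\phi(x)$ converges at infinity.
\end{itemize}
When they hold, $\tau_{\gamma,k}(x)=f_{L,\kappa}(x)=\lim\phi(x)$ for all
$\gamma$ and $L$.
\end{itemize}
\end{thm}

For an arbitrary $x\in M(\psi)$, part A applies to $|x|$.

\subsection{Technical Results}

\begin{lemma}
Let $g\ge0$ be bounded and continuous on $(0,\infty)$, with $t^pg(t)$
non-decreasing for large $t$. Put $a=\liminf Cg$ and $b=\limsup Cg$. Every
cluster value $c$ of $g$ at infinity satisfies
\[
 c\int_1^\lambda s^{-p}\,ds\le\lambda b-a\qquad\text{for all }\lambda>0.
 \tag{2.1}
\]
Consequently $b\ge c_p\limsup g$, and if $a=b$ then $g$ converges to $b$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and let $t$ be large. For $s$ between $1$ and $\lambda$, the
difference $g(st)-s^{-p}g(t)$ is non-negative if $s\ge1$ and non-positive if
$s\le1$. Its integral from $1$ to $\lambda$ is thus non-negative in both
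cases:
\[
 g(t)\int_1^\lambda s^{-p}\,ds\le\int_1^\lambda g(st)\,ds
 =\lambda\,Cg(\lambda t)-Cg(t).
\]
Letting $t\to\infty$ along a sequence on which $g(t)\to c$ gives (2.1).

Taking $\lambda=e$ and $c=\limsup g$, and using $a\ge0$, we get
$b\ge c_p\limsup g$.

If $a=b$, the function $\lambda\mapsto(\lambda-1)b-c\int_1^\lambda s^{-p}\,ds$
is non-negative on $(0,\infty)$ and vanishes at $1$. Its derivative there,
$b-c$, is therefore zero. So $b$ is the only cluster value of the bounded
function $g$.
\end{proof}

\subsubsection*{Proof of Theorem 2.2}

Put $g=\phi_\kappa(x)$. It has the same cluster values as $\phi(x)$, and
\[
 t^pg(t)=\frac{\int_0^{\kappa(t)}x^*(s)\,ds}{t^{-p}\psi(\kappa(t))}
\]
is non-decreasing for large $t$. So Lemma 2.3 applies. By (1.1), (1.2) and
Lemma 1.1,
\[
 \{a,b\}\subset\{\tau_{\gamma,k}(x)\}_\gamma\subset\{f_{L,\kappa}(x)\}_L
 \subset[\liminf g,\ \limsup g], \tag{2.2}
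\]
and $b$ is the greatest of the values $\tau_{\gamma,k}(x)$.

B. The inclusions (2.2) give (iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii)
$\Rightarrow$ (i) and identify the common value. Lemma 2.3 gives (i)
$\Rightarrow$ (iv).

A. Lemma 2.3 gives $b\ge c_p\rho_1(x)$. In view of (2.2), it remains to find a
Banach limit $L$ with $L(g)\ge\rho_1(x)$. Choose $\gamma$ with
$\gamma(g)=\rho_1(x)$, and take $L$ from Lemma 1.1 with $I(t)=[t,t+\sqrt t]$.
For large $t$ and $s\in I(t)$,
\[
 g(s)\ge(1+t^{-1/2})^{-p}g(t)=g(t)-o(1).
\]
Hence $L(g)\ge\gamma(g)=\rho_1(x)$. \qed

\section{Further Forms of the Theorem}

We keep the notation $g=\phi_\kappa(x)$, $a=\liminf Cg$ and $b=\limsup Cg$.

\begin{remark}
A set $\Lambda\subset BL(\RR_+)$ has the \textbf{Ces\`aro limit property} if,
for each $f$, both $\liminf Cf$ and $\limsup Cf$ occur among the values
$L(f)$, $L\in\Lambda$. For such a set,
\[
 \{a,b\}\subset\{f_{L,\kappa}(x)\}_{L\in\Lambda}\subset[\liminf g,\ \limsup g].
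\]
Under the hypothesis of Theorem 2.2, Lemma 2.3 then gives
$c_p\rho_1(x)\le\sup_{L\in\Lambda}f_{L,\kappa}(x)\le\rho_1(x)$. It also shows
that these values coincide exactly when $\phi(x)$ converges. This proves
\cite[Theorems 5.8 and 5.10]{LSS}.
\end{remark}

\begin{remark}
In \cite[Corollary 3.9]{LSS} three conditions are added to Theorem 2.2 B: the
sequence $\{g(n)\}$ is convergent, almost convergent, or Ces\`aro convergent.
The first follows from (iv), and each implies the next \cite{GL}. Since $g$ is
bounded and $t^pg(t)$ is eventually non-decreasing,
\[
 g(n)-o(1)\le\int_n^{n+1}g(s)\,ds\le g(n+1)+o(1).
\]
Summation gives $Cg(t)-N^{-1}\sum_{n=1}^Ng(n)\to0$, where $N=\lfloor t\rfloor$.
So the third condition implies (i), and all seven are equivalent.
\end{remark}

\begin{remark}
In \cite[Theorem 3.7]{LSS}, dominated growth is replaced by the assumption
$tg'(t)>-H$ for all $t>0$. Then $t(g(t)+H)$ has positive derivative, so
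Lemma 2.3 and Remark 3.2 apply to $g+H$ with $p=1$. Adding a constant affects
none of the seven conditions, so they remain equivalent.
\end{remark}

\begin{remark}
In \cite[Theorem 2.8]{LSS}, the equality in Theorem 2.2 A is obtained assuming
only $w(n)/w(n+1)\to1$, where $w=\psi\circ\kappa$. As $w$ is increasing, this
gives $w(t)/w(t+m)\to1$ for each $m$. Choose $0<t_1<t_2<\dots$ tending to
infinity, with $w(t)/w(t+m+1)\ge1-1/m$ for $t\ge t_m$. Let $\ell$ be the
piecewise linear function with $\ell(t_m)=m$ and $\ell=1$ on $(0,t_1]$. Since
$wg$ is non-decreasing, $g\ge g(t)-o(1)$ on $[t,t+\ell(t)]$. The proof of
Theorem 2.2 A applies with these intervals as $I(t)$.
\end{remark}

\section{Application to Non-Commutative Geometry}

Let $\NN$ be a von Neumann algebra with a faithful normal semifinite trace,
and let $\mu(r)$ be the generalized singular value function of $r\in\NN$. We
use the following standard properties \cite[Lemma 2.5 and Theorem 4.4]{FK}:
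\begin{itemize}
\item $\mu(r)=\mu(|r|)\le\|r\|$, and $\mu(vr)\le\|v\|\mu(r)$;
\item $\mu(h(|r|))=h(\mu(r))$ for continuous non-decreasing $h$ with $h(0)=0$;
\item $r\mapsto\int_0^t\mu_s(r)\,ds$ is subadditive.
\end{itemize}

Take $\psi(t)=\alpha(t):=\log(1+t)$ and write $\phi_r=\phi(\mu(r))$. The ideals
$\LL$ and $\LL_0$ consist of those $r\in\NN$ with $\mu(r)$ in $M(\alpha)$ and
in $M_1(\alpha)$ respectively. Put
\[
 \|r\|_{(1,\infty)}=\sup\phi_r,\qquad
 \|r\|_0=\inf\{\|r-r'\|_{(1,\infty)}\mid r'\in\LL_0\}.
\]
Let $D(\RR_+)$ be the set of $\omega\in SC_b^*$ invariant under all dilations
$f\mapsto f(d\,\cdot)$, $d>0$. On positive elements of $\LL$, the
\textbf{Dixmier traces} and the \textbf{Connes-Dixmier traces} are
\[
 Tr_\omega(r)=\omega(\phi_r)\quad(\omega\in D(\RR_+)),\qquad
 tr_\gamma(r)=\gamma(M_\alpha\phi_r)\quad(\gamma\in SC_b^*).
\]
Their additivity is not needed below.

\begin{thm}[{\cite[Theorems 6.4 and 6.6]{LSS}}]
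Let $r\in\LL$.
\begin{itemize}
\item[\rm A.] We have
\[
 e^{-1}\|r\|_0\le\max_{\gamma\in SC_b^*}tr_\gamma(|r|)
 \le\max_{\omega\in D(\RR_+)}Tr_\omega(|r|)=\|r\|_0 .
\]
\item[\rm B.] For positive $r$, these four conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $M_\alpha\phi_r$ converges at infinity;
\item[\rm(ii)] all Connes-Dixmier traces agree on $r$;
\item[\rm(iii)] all Dixmier traces agree on $r$;
\item[\rm(iv)] $\displaystyle\lim_{t\to\infty}\frac1{\log(1+t)}
 \int_0^t\mu_s(r)\,ds$ exists.
\end{itemize}
When they hold, every such trace takes the value in {\rm(iv)}.
\end{itemize}
\end{thm}

\begin{proof}
Apply Theorem 2.2 with $x=\mu(r)$, $k=\alpha$, $\kappa(t)=e^t-1$ and $p=1$.
Then $tr_\gamma(|r|)=\tau_{\gamma,k}(x)$, and every $Tr_\omega(|r|)$ lies
between $\liminf\phi_r$ and $\limsup\phi_r$ by (1.1). So it suffices to check
that each $f_{L,\kappa}(x)$ equals some $Tr_\omega(|r|)$, and that
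$\|r\|_0=\rho_1(x)$.

Given $L\in BL(\RR_+)$, put $\omega(f)=L(f\circ\exp)$. Then $\omega\in SC_b^*$.
The exponential turns dilations by $d\ge1$ into translations, so $\omega$ is
invariant under these dilations and hence under their inverses. For
$0\le s\le1$,
\[
 |\phi_r(t+s)-\phi_r(t)|
 =\frac{\big|\int_t^{t+s}\mu(r)-\phi_r(t)(\alpha(t+s)-\alpha(t))\big|}
 {\alpha(t+s)}
 \le\frac{\|r\|+\|r\|_{(1,\infty)}}{\alpha(t)}. \tag{4.1}
\]
Thus $\phi_r(e^t)-\phi_r(e^t-1)\to0$, and $Tr_\omega(|r|)=f_{L,\kappa}(x)$.

If $r'\in\LL_0$, then $\phi_{r'}\to0$ and
$\phi_r\le\phi_{r-r'}+\phi_{r'}$. This gives $\rho_1(x)\le\|r\|_0$.
Conversely, let $r=v|r|$ be the polar decomposition and put
$r'=v(|r|-\varepsilon)_+$ for $\varepsilon>0$. Since
$\mu_t(r)\le\|r\|_{(1,\infty)}\alpha(t)/t\to0$, the function
$\mu(r')\le(\mu(r)-\varepsilon)_+$ is bounded with bounded support. So
$r'\in\LL_0$. Also $\mu(r-r')\le\min(\mu(r),\varepsilon)$, and $t/\alpha(t)$ is
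increasing. Hence for every $T>0$,
\[
 \|r\|_0\le\max\Big(\frac{\varepsilon T}{\alpha(T)},\ \sup_{t\ge T}\phi_r(t)\Big).
\]
Letting $\varepsilon\to0$ and then $T\to\infty$ gives $\|r\|_0\le\rho_1(x)$.
\end{proof}

\begin{remark}
For $\NN=B(H)$ with its usual trace,
$\phi_r(N)=\alpha(N)^{-1}\sum_{n=1}^Ns_n(r)$, where $s_n(r)$ are the singular
values. By (4.1), condition (iv) is then equivalent to the convergence of
$(\log N)^{-1}\sum_{n=1}^Ns_n(r)$.
\end{remark}

\end{document}
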